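\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\xx{{\bf x}}\def\yy{{\bf y}}\def\zz{{\bf z}}\def\kk{{\bf k}}\def\pp{{\bf p}}
\def\uu{{\bf u}}\def\bt{{\bf t}}\def\bb{{\bf b}}
\def\g{\gamma}\def\e{\varepsilon}\def\om{\omega}\def\Om{\Omega}
\def\la{\langle}\def\ra{\rangle}
\def\CC{{\cal C}}\def\LL{{\cal L}}\def\BB{{\cal B}}\def\RR{{\cal R}}
\def\E{{\mathbb E}}\def\X{{\mathbb X}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\bo{{\boldsymbol\omega}}

\begin{document}
\title{The Luttinger liquid relations for lattice fermions with spin.\\ A proof by power series.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benfatto, Falco and Mastropietro on the
universal relations for weakly repulsive fermion chains with spin. The relations are
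identities between analytic functions on a manifold of Renormalization Group fixed
points, so they can be checked order by order in a model with linear dispersion. There
they follow from a trigonometric identity. The proof also shows that the exponents and
the response amplitudes are governed by the same Luttinger parameter.
\end{abstract}

\section{Main results}

Let $a^\pm_{x,s}$, with $x\in\Z/L\Z$ and $s=\pm$, be fermion operators. Put
$\rho^C_x=\sum_sa^+_{x,s}a^-_{x,s}$ and
\begin{equation}\label{H}
H=\sum_x(\tau_x+\bar\mu\rho^C_x)+\lambda\sum_{x,y}v_L(x-y)\rho^C_x\rho^C_y,\qquad
\tau_x=-\frac12\sum_s(a^+_{x,s}a^-_{x+1,s}+a^+_{x+1,s}a^-_{x,s}).
\end{equation}
Here $|\bar\mu|<1$, and the periodic function $v_L$ agrees on $[-L/2,L/2)$ with a real,
even, exponentially decaying potential $v$. The current and the spin, singlet and triplet
densities are
\begin{align*}
J_x&=\frac1{2i}\sum_s(a^+_{x+1,s}a^-_{x,s}-a^+_{x,s}a^-_{x+1,s}),&
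\rho^{S_i}_x&=\sum_{s,s'}a^+_{x,s}\sigma^{(i)}_{ss'}a^-_{x,s'},\\
\rho^{SC}_x&=\frac12\sum_{\e,s}s\,a^\e_{x,s}a^\e_{x,-s},&
\rho^{TC_i}_x&=\frac12\sum_{\e,s,s'}a^\e_{x,s}\tilde\sigma^{(i)}_{ss'}a^\e_{x+1,s'},
\end{align*}
with $\sigma^{(i)}$ the Pauli matrices and $\tilde\sigma^{(i)}$ the standard basis of the
real symmetric $2\times2$ matrices.

For $\xx=(x,x_0)$ write $O_\xx=e^{x_0H}O_xe^{-x_0H}$. We study the time ordered Gibbs
correlations $S_2(\xx)=\la a^-_{\xx,s}a^+_{{\bf0},s}\ra$,
$\Om_\alpha(\xx)=\la\rho^\alpha_\xx;\rho^\alpha_{\bf0}\ra$ and
$\Om_J(\xx)=\la J_\xx;J_{\bf0}\ra$, where the semicolon denotes truncation. They and their
transforms $\hat F(\pp)=\sum_x\int dx_0\,e^{i\pp\xx}F(\xx)$ are taken in the limit
$L\to\infty$ followed by $\beta\to\infty$. The {\it susceptibility} and the {\it Drude
weight} are
\[
\kappa=\lim_{p\to0}\lim_{p_0\to0}\hat\Om_C(\pp),\qquad
D=\lim_{p_0\to0}\lim_{p\to0}\hat D(\pp),\qquad \hat D(\pp)=-\la\tau_x\ra-\hat\Om_J(\pp).
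\]
We shall use three elementary {\it Ward identities}:
\begin{equation}\label{WI}
[H,\rho^C_x]=-i(J_x-J_{x-1}),\qquad \hat\Om_C(0,p_0)=0\quad(p_0\ne0),\qquad
\hat D(p,0)=0\quad(p\ne0).
\end{equation}
The second expresses conservation of the particle number. The third is the invariance of
${\rm Tr}\,e^{-\beta H}$ under $a^\pm_{x,s}\to e^{\pm i\alpha_x}a^\pm_{x,s}$, at second
order in $\alpha$.

The correlations oscillate with wave numbers $Qp_F$, where $p_F$ is the interacting Fermi
momentum, $Q=\pm1$ for $S_2$, and $Q=0,\pm2$ for $\Om_\alpha$. A smooth partition of unity
in the spatial momentum separates these components. A component has {\it decay power} $A$ if
its modulus is at most $|\xx|^{-A+o(1)}$, with equality on the time axis. The {\it critical
exponents} are defined by the following decay powers: $1+\eta$ for $S_2$; $2X_C$,
$2X_{S_i}$, $2\tilde X_{SC}$ for the components $Q=\pm2$ of $\Om_C$, $\Om_{S_i}$,
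$\Om_{SC}$; and $2X_{SC}$, $2X_{TC_i}$ for the components $Q=0$ of $\Om_{SC}$,
$\Om_{TC_i}$. These are the exponents of \cite{BFM1}, whose logarithmic corrections are
absorbed in the $o(1)$.

Universal relations among such quantities were predicted by Kadanoff \cite{Ka}, Luther and
Peschel \cite{LP} and Haldane \cite{Ha}. They were proved for spinless chains in
\cite{BM10}, and for \eqref{H} by Benfatto, Falco and Mastropietro
\cite[Theorem 1.1]{BFM2}. We prove the latter result in the following form.

\begin{theorem}\label{main}
Let $\bar p_F=\arccos\bar\mu$, and assume $\bar\mu\ne0$ and $\hat v(2\bar p_F)>0$. There are
$\lambda_0>0$ and continuous functions of $\lambda\in[0,\lambda_0]$,
\begin{equation}\label{K}
p_F=\bar p_F+O(\lambda),\qquad v_c=\sin p_F+O(\lambda),\qquad
K=1-\frac{2\hat v(0)-\hat v(2p_F)}{\pi\sin p_F}\,\lambda+O(\lambda^2),
\end{equation}
with $p_F\ne0,\pi/2,\pi$ and $\hat v(2p_F)>0$, for which the following holds.
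\begin{enumerate}
\item The critical exponents exist, and
\begin{equation}\label{scal}
\begin{aligned}
4\eta&=K+K^{-1}-2,&\qquad 2X_C=2X_{S_i}&=K+1,\\
2\tilde X_{SC}&=K+K^{-1},& 2X_{SC}=2X_{TC_i}&=K^{-1}+1.
\end{aligned}
\end{equation}
\item For small $\pp$, with $A$ and $B$ continuous and vanishing at $\pp=0$,
\begin{equation}\label{den}
\hat\Om_C(\pp)=\frac{2K}{\pi v_c}\,\frac{v_c^2p^2}{p_0^2+v_c^2p^2}+A(\pp),\qquad
\hat D(\pp)=\frac{2Kv_c}{\pi}\,\frac{p_0^2}{p_0^2+v_c^2p^2}+B(\pp).
\end{equation}
Hence $D$ and $\kappa$ differ by $O(\lambda)$ from their free values, and $v_c^2=D/\kappa$.
\end{enumerate}
\end{enumerate}
\end{theorem}

There are two differences from the statement in \cite{BFM2}. There, \eqref{den} contains a
second function $\bar K$, and the equality $\bar K=K$ is left open; here it is proved.
Also, the factor $2$ in \eqref{den}, which counts the spin states, is missing there. It is
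needed already at $\lambda=0$, where $\kappa=2/(\pi\sin p_F)$, and it cancels in $D/\kappa$.

The proof in \cite{BFM2} develops the method of \cite{BM05}, which is still the one used in
recent work \cite{PSS,BMP}. A continuum effective model is constructed nonperturbatively,
and its ultraviolet cutoff is removed by a multiscale analysis. The cutoffs produce
corrections to the Ward identities and to the Schwinger--Dyson equations, and each needs a
further multiscale analysis. A second effective model, with backscattering, is then tuned to
obtain \eqref{den}.

We need none of these steps. The beta function, the exponents and the amplitudes are
analytic functions of four marginal couplings, and to identify an analytic function it is
enough to know its Taylor coefficients. So the effective model is needed only as a {\it formal
power series}. At each order its ultraviolet problem is settled by Young's inequality, and its
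solution by the addition formula for the sine (\S\ref{eff}). This determines the fixed points
and their correlations (\S\ref{fix}). The lattice model flows to one of them (\S\ref{proof}).
Since the main theorem of \cite{BFM1} assumes a result of \cite{BFM2}, we use neither paper,
and set up the Renormalization Group in \S\ref{rg}. The only imported tools are the standard
determinant expansion recalled in Appendix \ref{appA} and a determinant bound from \cite{PS}.

Several ingredients are known. The vanishing of the beta function was first derived from the
exact solution \cite{ML} of the Luttinger model, see \cite{BGM,BGPS,BM04}; our argument is a
formal series version of that idea. The contradiction at the lowest nonvanishing order, and
the use of a spin anisotropic model to control backscattering, appear in \cite{Ma,BFM1}. The
loop cancellation is due to Dzyaloshinskii and Larkin \cite{DL}, and the resulting solution
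is known as functional bosonization \cite{Fo}. The amplitudes are normalized by lattice Ward
identities, as in \cite{BM10,BFM2}. The description of a fermionic Renormalization Group
step as an analytic map follows \cite{GK,GMR}.

\section{Renormalization Group analysis}\label{rg}

This section uses only power counting and symmetry.

\subsection{Functionals and power counting}

We use Grassmann fields $\psi^\e_{\xx,\theta}$ with $\xx\in\R^2$, $\e=\pm$, and four
{\it species} $\theta=(\om,s)$. A monomial has {\it charges} $N=\sum\e$ and $Q=\sum\e\om$. A
functional $F$ is a sequence of antisymmetric kernels $F_m$ of degree $m$. An
{\it observable} attached to a finite set $Y\subset\R^2$, by default $\{{\bf0}\}$, is an even
or odd functional with finite norm
\[
\|F\|_{R,q}=\sum_mR^m\int|F_m(\xx_1,\dots,\xx_m)|\,
\big(1+{\rm diam}(Y\cup\{\xx_1,\dots,\xx_m\})\big)^q ,
\]
where the integral includes the sum over indices. A {\it potential} is an even functional,
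taken modulo constants. Its norm is defined in the same way, with $Y=\emptyset$ and a
supremum in place of the integral over $\xx_1$.

Let $\E_\Gamma F(\psi)=\int P_\Gamma(d\zeta)F(\psi+\zeta)$ be the Gaussian convolution with
covariance $\Gamma$, and $\E^T_\Gamma$ its truncated version. We say that $\Gamma$ has
{\it determinant bound} $b$ if $|\det[(e_i,e'_j)\Gamma(\xx_i-\yy_j)]_{i,j\le n}|\le b^{2n}$
for all $n$, all points and indices, and all unit vectors $e_i,e'_j$. By Gram's inequality
one can take $b^2=(2\pi)^{-2}\int|\hat\Gamma|$. By the Laplace expansion, determinant bounds
add when covariances are added. The following standard estimate is proved in Appendix
\ref{appA}.

\begin{lemma}\label{tree}
Let $\Gamma$ have determinant bound $b$, let $A$ bound the $L^1$ and $L^\infty$ norms of
$(1+|\xx|)^q\Gamma(\xx)$, and let $R\ge\max(8,4b)$. For potentials or observables $F_i$,
\[
\|\E^T_\Gamma(F_1;\dots;F_k)\|_{R/2,q}\le k!\,A^{k-1}\prod_i\|F_i\|_{R,q}.
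\]
The left side is attached to the union of the sets of the $F_i$.
\end{lemma}

We fix a large $R$, and then a large scaling factor $\g$. We write $\|F\|=\|F\|_{R,4}$; the
estimates of \S\S2.1--2.2 hold for $q=6$ as well. Constants called $C_0$ do not depend on $\g$.

Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|\kk|\le1$ and to $0$ for
$|\kk|\ge2$. Put
\[
\hat\phi(\kk)=\chi(\kk/2),\qquad\Psi=\phi*\psi,\qquad
(SF)(\psi)=F\big(\g^{-1/2}\Psi_{\cdot/\g}\big).
\]
All our kernels have Fourier support in $|\kk_i|\le4$; the rescaling $S$ preserves this.

Space-time is $\X=\ell\Z\times\R$, with $\int d\xx=\ell\sum_x\int dx_0$ and $\ell$ small
depending on $\g$ and $\bar\mu$. After $n$ steps the spacing is $\ell_n=\g^{-n}\ell$, and
translation by $\xx\in\X$ acts as
\[
\Theta_\xx:\ \psi^\e_{\yy,\theta}\to e^{i\e\om p_Fx/\ell}\,\psi^\e_{\yy+\g^{-n}\xx,\theta}.
\]
Let $\BB_n$ be the space of potentials invariant under all $\Theta_\xx$. It contains the
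space $\BB$ of translation invariant potentials with $Q=0$. In $\BB_n$ the total momentum of
a kernel satisfies $k_0=0$ and $\ell_nk+Qp_F\in2\pi\Z$. Now $4p_F$ stays away from $2\pi\Z$,
because $\bar\mu\ne0$. Hence {\it the kernels of degree $2$ and $4$ of an element of $\BB_n$
belong to $\BB$}. We also allow $\ell=0$, meaning $\X=\R^2$, no phase in $\Theta_\xx$, and
$\BB_n=\BB$.

The local part $\LL_0F$ is obtained by replacing $\psi$ with $\Psi$ and Taylor expanding the
fields. For a potential we expand around $\xx_1$, and keep the quadratic terms to first order
and the quartic terms to order zero. For an observable we expand around ${\bf0}$, and keep
the terms of degree at most $2$ to order zero. Since $\hat\phi(\kk/\g)\hat\phi(\kk)=\hat\phi(\kk)$,
local monomials are eigenvectors of $S$, and $\LL_0$ is a projection commuting with $S$. Put
$d=0$ for potentials, $d=1/2$ for odd observables and $d=1$ for even ones.

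\begin{lemma}\label{pc}
The norm of $S$ from $\|\cdot\|_{R/2,q}$ to $\|\cdot\|_{2R,q}$ is at most $C_0\g$ on $\BB_n$,
at most $C_0\g^{-d}$ on observables without constant term (also for $q=0$), and at most
$C_0\g^{-d-1}$ on $\ker\LL_0$.
\end{lemma}

\begin{proof}
A change of variables gives the factor $C_0^m\g^{2-m/2}$ for a potential of degree $m$, and
$C_0^m\g^{-m/2}$ for an observable. This suffices except on the kernels seen by $\LL_0$. For
these, expand the functions $\phi(\xx_i/\g-\cdot)$ in $SF$ as in the definition of $\LL_0$.
The Taylor polynomial gives $S\LL_0F=0$. The remainder gains $\min(1,r/\g)^j$, where $r$ is
the diameter, $j=2$ for a quadratic potential, and $j=1$ otherwise. Finally,
$\min(1,r/\g)^j(1+r/\g)^q\le2^q\g^{-j}(1+r)^q$.
\end{proof}

\subsection{The infrared integration}

Let $\CC_n$ be the covariance with symbol $\chi/D_{n,\om}$, where
\[
D_{n,\om}(\kk)=-ik_0+\frac{\cos p_F-\cos(\om p_F+\ell_nk)}{\ell_n\sin p_F}
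=D_\om(\kk)+O(\ell_nk^2),\qquad D_\om(\kk)=-ik_0+\om k .
\]
Let $\CC$ have symbol $\chi/D_\om$. We localize with $\LL=\LL_0\E_\CC$. Since
$\CC({\bf0})=0$, this is again a projection onto the local terms.

For $V\in\BB_n$, let $z$ be the coefficient of $\int\Psi^+_\theta\partial_0\Psi^-_\theta$ in
$\LL V$, averaged over $\theta$. Put $\tilde V=V-z\int\Psi^+D_n\Psi^-$. Moving the subtracted
term into $P_{\CC_n}$ changes the symbol of the covariance to
\[
\frac{\chi(\kk)}{(1+z\chi(\kk))D_n(\kk)}=\hat\Gamma(\kk)+\frac{\chi(\g\kk)}{(1+z)D_n(\kk)} .
\]
This defines a smooth $\hat\Gamma$, supported in $\g^{-1}\le|\kk|\le2$, with determinant bound
$C_0$. Let $S_z$ be $S$ followed by $\psi\to(1+z)^{-1/2}\psi$, and set
\begin{equation}\label{T}
T_nV=-S_z\log\E_\Gamma e^{-\tilde V},\qquad
A_nO=S_z\frac{\E_\Gamma(Oe^{-\tilde V})}{\E_\Gamma e^{-\tilde V}},\qquad
B_n(O,O')=A_n(OO')-A_nO\,A_nO'.
\end{equation}
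In a finite volume, the expectation of $O$ for the pair $(\CC_n,V)$ equals that of $A_nO$ for
$(\CC_{n+1},T_nV)$. We write $T$ for the map defined with $D$ in place of $D_n$.

By Lemmas \ref{tree} and \ref{pc}, $T_n:\BB_n\to\BB_{n+1}$, $A_n$ and $B_n$ are bounded
analytic functions of $V$ on a small ball independent of $n$. On that ball $T_n$ has Lipschitz
constant $C_0\g$, and $A_n$ has norm at most $C_0\g^{-d}$ modulo constants. Replacing $D_n$ by
$D$ changes the three maps by $O(\ell_n)$: apply Cauchy's estimate in $t$ to $D+t(D_n-D)$.

The maps commute with the {\it chiral group} $U(2)\times U(2)$, which acts on the spin
separately for $\om=\pm$. They commute with the {\it reflection} $(x,\om)\to(-x,-\om)$, and with
complex conjugation combined with $\om\to-\om$. The map $T$ also commutes with the
{\it inversion} $\psi^\pm_\xx\to i\psi^\pm_{-\xx}$.

At $V=0$ and $\ell=0$, the operator $A_n$, and the derivative $dT(0)$ acting on $\tilde V$, are
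\begin{equation}\label{lin}
S\,\E_\Gamma=\E_{-\CC}\,S\,\E_\CC .
\end{equation}
This acts as $S$ on local terms, and maps $\ker\LL$ into itself with norm at most
$C_0\g^{-d-1}$. Call a potential {\it irrelevant} if its local part is a multiple of
$\int\Psi^+D\Psi^-$. Then $dT(0)$ preserves the irrelevant potentials, and has norm at most
$1/4$ on them.

\subsection{Correlation functions}

Let $V_{n+1}=T_nV_n$ be a {\it small trajectory}, that is, one with $\sup_n\|V_n\|$ small. Let
$A_n$ and $B_n$ be evaluated at $V_n$. Since $A_n1=1$ and $A_n$ contracts modulo constants,
\begin{equation}\label{exp}
\la O\ra_n:=\lim_{k\to\infty}(A_k\cdots A_nO)\big|_{\psi=0}
\end{equation}
is a series whose $k$-th term is at most $C2^{n-k}\|O\|_{R,0}$. Let $O_0=O$ and
$O_{n+1}=A_nO_n$, with constants dropped. Iterating the definition of $B_n$ gives
\begin{equation}\label{cov}
\Om(\xx):=\la\Theta_\xx O;O'\ra_0=\sum_n\Om_n(\xx),\qquad
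\Om_n(\xx)=\la B_n(\Theta_\xx O_n,O'_n)\ra_{n+1},\qquad
|\Om_n(\xx)|\le\frac{C\|O_n\|\,\|O'_n\|}{(1+\g^{-n}|\xx|)^4}.
\end{equation}
In the applications, $V_0$, $O$ and $O'$ come from a preliminary ultraviolet integration. It
adds to \eqref{cov} a term $\Om_{-1}(\xx)=O((1+|\xx|)^{-4})$, which we include in $\Om$.

Suppose that $O$ and $O'$ are even, and that the quadratic part of every $O_n$ has $Q=0$. Then
$\Theta_\xx O_n-O_n$ has no local part, so by Lemma \ref{pc} it contracts by $C_0\g^{-2}$ at
each step. If $\g^{-m-1}\le|\pp|\le\g^{-m}$, choose $\xx\in\X$ with $|\xx|\le C\g^m$ and
$|1-e^{i\pp\xx}|\ge1$. Applying \eqref{cov} to this difference, we get for $n\ge m$
\begin{equation}\label{four}
|\hat\Om_n(\pp)|\le C\g^{2n}(C_0\g^{-2})^{n-m}(C_0\g^{-1})^{n-m}\|O_m\|\,\|O'_m\|
\le C\,2^{m-n}\g^{2m}\|O_m\|\,\|O'_m\|.
\end{equation}
In particular $\hat\Om$ is continuous for $0<|\pp|\le1$.

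A {\it slow field} is $\psi(f)=\int f\psi^\e_\theta$, with $\hat f$ smooth and supported in the
unit disc. Put $f^{(n)}=\g^{-3n/2}f(\g^{-n}\cdot)$. The first $n$ covariances $\Gamma$ vanish on
the momenta of $f^{(n)}$. Hence, with $\zeta_n=\prod_{j<n}(1+z_j)$,
\begin{equation}\label{slow}
\Big\la O\prod_{i=1}^m\psi(f_i^{(n)})\Big\ra_0
=\zeta_n^{-m/2}\Big\la(A_{n-1}\cdots A_0O)\prod_{i=1}^m\psi(f_i)\Big\ra_n .
\end{equation}

It remains to identify these series with thermodynamic limits. Let $\Lambda$ be a box with
periods $\beta\le L\le\infty$, antiperiodic in time. We describe functionals in $\Lambda$ by
kernels on $\R^2$, extending the fields quasi-periodically. A family $F^\Lambda$ is a
{\it finite volume version} of $F$ if its {\it size}
$\sup_\Lambda(\|F^\Lambda\|_{R,6}+\beta^2\|F^\Lambda-F\|)$ is finite. In Appendix \ref{appB} we
prove the following.

\begin{lemma}\label{vol}
Take finite volume versions of $V_0$, $O$ and $O'$, the first of small size. The correlations in
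$\Lambda$ are given by terminating series of the form \eqref{exp} and \eqref{cov}, the latter
periodized in $\xx$. If $V_0,\dots,V_n$ are small, the terms of index at most $n$ obey the above
bounds uniformly in $\Lambda$, and converge as $\beta\to\infty$ to those defined on $\R^2$.
\end{lemma}

So for a small trajectory, dominated convergence shows that \eqref{exp}, \eqref{cov} and the
Fourier transforms covered by \eqref{four} are the limits of their finite volume counterparts.

\subsection{The scaling limit}

Let $M$ be a local observable of degree $1$ or $2$ with definite charges. We say that $O$ has
{\it type $M$} if, for all $n$, the part of $O_n$ of that degree has the charges of $M$ and
$\LL O_n=Z_nM$ modulo constants, and if $\|O_n/Z_n-M\|\le1$ for some $n$.

Below, the first two conditions always follow from symmetry. The last is then automatic at small
coupling. Indeed, at zero coupling our $O$ have degree at most $2$ and nonzero local part, so
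$O_n=S^nO$ and $O_n/Z_n\to M$. One fixes a large $n$ and uses continuity in the coupling.

Put $\varrho_\om=\sum_s\Psi^+_{\om,s}\Psi^-_{\om,s}$. The types $\rho=\varrho_++\varrho_-$ and
$j=\varrho_+-\varrho_-$ will play a special role.

\begin{lemma}\label{lim}
Let a small trajectory converge to a fixed point $V^*\in\BB$ of $T$. Let $O$ and $O'$ have types
$M$ and $M'$. Then $Z_{n+1}/Z_n$ has a limit $\g^{-X_M}$, and the following holds as
$m\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly for $1\le\g^{-m}|\xx|\le\g$,
\[
\Om(\xx)=Z_mZ'_m\,e^{iQp_Fx/\ell}\,[G(\g^{-m}\xx)+o(1)].
\]
The function $G$ is continuous. At $V^*=0$ it is the free massless correlation of $M$ and $M'$.
\item[(b)] If $O=O'$ and $M=\rho$ or $j$, then uniformly for $\g^{-1}\le|\kk|,|\kk'|\le1$,
\[
\hat\Om(\g^{-m}\kk)-\hat\Om(\g^{-m}\kk')=(\g^mZ_m)^2[F_M(\kk,\kk')+o(1)].
\]
\item[(c)] Let $O_\rho$ and $O_j$ have types $\rho$ and $j$. Suppose that, for Schwartz functions
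$\varphi,f,f'$ with momenta in $|\kk|\le1/2$, and fields of one species,
\begin{equation}\label{ward}
\int_\X d\xx\,\big\la(\partial_0\varphi\,\Theta_\xx O_\rho+i\partial_x\varphi\,\Theta_\xx O_j)\,
\psi^-(f)\psi^+(f')\big\ra_0=\la\psi^-(\varphi f)\psi^+(f')-\psi^-(f)\psi^+(\varphi f')\ra_0,
\end{equation}
where $\partial_x$ is the forward difference quotient if $\ell>0$. Then, for these two
observables, $\g^mZ_m$ has limits $Z^*_\rho$ and $Z^*_j$.
\end{enumerate}
The quantities $X_M$, $G$, $F_M$, $Z_M^*$ depend only on the types and on $V^*$, and are analytic
along an analytic family of fixed points.
\end{lemma}

\begin{proof}
Write $O_n=Z_n(M+r_n)$ with $\LL r_n=0$. The operator $A_n$ is close to \eqref{lin}, which
multiplies $M$ by $\g^{-d}$ and contracts $\ker\LL$ by $C_0\g^{-d-1}$. So $\g^dZ_{n+1}/Z_n$ is
close to $1$, and $r_n\mapsto r_{n+1}$ is a contraction of the unit ball. These contractions
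converge to the one defined by $V^*$. Hence $O_n/Z_n$ tends to an eigenvector $O^*_M$ of the
limiting operator $A_*$, with eigenvalue $\g^{-X_M}$. Both are analytic in $V^*$.

Let $G_*(\yy)=\la B_*(O^*_M(\yy),O^*_{M'})\ra_*$, where $O_M^*(\yy)$ is the translate by $\yy$.
Since $O_M^*$ has charge $Q$,
\[
\Om_n(\xx)=Z_nZ'_n\,e^{iQp_Fx/\ell}\big[G_*(\g^{-n}\xx)+o(1)(1+\g^{-n}|\xx|)^{-4}\big].
\]
Putting $n=m+h$, we obtain (a) and (b) with
\[
G(\yy)=\sum_{h\in\Z}\g^{-h(X_M+X_{M'})}G_*(\g^{-h}\yy),\qquad
F_M=\sum_{h\in\Z}\g^{2h(1-X_M)}[\hat G_*(\g^h\kk)-\hat G_*(\g^h\kk')].
\]
The passage to the limit is dominated by $C2^{-|h|}$. In (a) this follows from \eqref{cov}. In (b)
it follows from \eqref{four} for $h\ge0$, and from $|\nabla\hat\Om_n|\le C\g^{3n}\|O_n\|^2$ for
$h<0$. To identify $G$ at $V^*=0$, take $V_n=0$, $O=M$ and $O'=M'$.

For (c), apply \eqref{ward} to $\varphi(\g^{-m}\cdot)$, $f^{(m)}$, $f'^{(m)}$ and use
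\eqref{slow}. The factor $\zeta_m$ cancels, and constant terms drop out because
$\int\partial\varphi=0$. What remains is a linear equation for the two numbers $\g^mZ_m$. Its
coefficients and its right side converge to analytic functions of $V^*$.

At $V^*=0$ the coefficients are $\int h\,\partial_0\varphi$ and $i\om\int h\,\partial_x\varphi$,
where $h=-(\CC_\om*f)(\CC_\om*f')$. Choose $f,f'$ with momenta in $0<|\kk|<1/4$ and $h\ne0$. Then
$\partial_0h$ and $\partial_xh$ are linearly independent. So two choices of $\varphi$ give an
invertible system, and it stays invertible for small $V^*$.
\end{proof}

\section{The effective model as a formal power series}\label{eff}

\subsection{Definition and ultraviolet integration}

On the cylinder with $L=\infty$ and time period $\beta$, put
\[
P_\om(\xx)=\frac1{2\beta\sin\frac\pi\beta(x_0+i\om x)},\qquad
c_\om(\xx)=\frac1{2\beta}\cot\frac\pi\beta(x_0+i\om x),\qquad
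\Pi_\om=\frac{i\om}{2\pi}\,\partial_xc_\om .
\]
The first two are the antiperiodic and the periodic fundamental solution of
$\partial_0+i\om\partial_x$, whose symbol is $D_\om$. The distribution $\Pi_\om$ equals $P_\om^2$
away from the origin, and $\hat\Pi_\om(\pp)=\om p/(2\pi D_\om(\pp))$.

The {\it effective model} is the Feynman series with propagator $P_\om$ and interaction
\[
\frac12\sum_{\theta,\theta'}t_{\theta\theta'}\int d\xx\,d\yy\;
\rho_{\xx,\theta}\,\phi(\xx-\yy)\,\rho_{\yy,\theta'},\qquad\rho_\theta=\psi^+_\theta\psi^-_\theta .
\]
The matrix $\bt=(t_{\theta\theta'})$ depends only on $\om\om'$ and $ss'$, so there are four formal
variables. A fermion loop with one vertex is given the value $0$, and a loop with two vertices the
value $\Pi_\om$. The observables are products of slow fields, and the smeared densities
$\phi*\rho_\theta$.

Write $P=\CC+P^{uv}$. The connected graphs with lines $P^{uv}$ and external legs $\Psi$ define
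formal series for $V_0$, for the observables, and for the term with two densities that produces
$\Om_{-1}$. Slow fields are unaffected.

Let $\BB^{e}\subset\BB$ consist of the potentials that conserve each species and are invariant
under spin flip, reflection and inversion. With $\Sigma^i_\om=\Psi^+_\om\sigma^{(i)}\Psi^-_\om$,
each of them is the sum of an irrelevant potential $w$ and of
\begin{equation}\label{marg}
\int\Big[\delta\sum_\theta\Psi^+_\theta\,i\om\partial_x\Psi^-_\theta+u_2\,\varrho_+\varrho_-
+u_4(\varrho_+^2+\varrho_-^2)-g\,\Sigma^3_+\Sigma^3_-\Big].
\end{equation}
The relevant term ${\cal N}=\int(\varrho_++\varrho_-)$ is excluded by inversion. We write
$\uu=(\delta,u_2,u_4,g)$.

\begin{lemma}\label{uv}
At each order in $\bt$, the graphs of the model converge, the above series have finite norms on
$\R^2$, and the cylinder gives finite volume versions of them. The coefficients of $V_0$ lie in
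$\BB^e$. Its first order couplings $\uu^{(1)}$ are an invertible linear function of $\bt$.
\end{lemma}

\begin{proof}
The propagator $P^{uv}$ is $O(|\xx|^{-1})$ at the origin and decays rapidly. So
$h=|P^{uv}|(1+|\xx|)^q$ lies in $L^1\cap L^{3/2}$ for every $q$. With one point fixed, an open line
of $k$ propagators has weighted integral $\|h\|_1^k$. By Young's inequality, a loop with $k\ge3$
vertices has weighted integral at most $\|h\|_{3/2}^3\|h\|_1^{k-3}$.

A loop with two vertices is a rapidly decaying distribution and is convolved with $\phi$, so we
absorb it into an interaction line, which remains a Schwartz function. Now choose interaction
lines forming a spanning tree on the open lines and the remaining loops. Integrate along the tree,
and bound the other interaction lines by their weighted suprema. This bounds the graph. The same
argument applies to the full propagator on the cylinder, where it decays exponentially.

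Passing from the plane to the cylinder replaces the interaction lines outside the tree, and one
propagator in each loop, by sums over images. A nonzero image forces some line to have length of
order $\beta$ at least. So these terms are smaller than any power of $\beta^{-1}$.

The symmetries hold graph by graph. At first order, the three quartic couplings are invertible
combinations of the three $t_{\theta\theta'}$ with $\theta\ne\theta'$. The exchange graph gives the
quadratic symbol
\[
t_{\theta\theta}\,\widehat{\phi P_\om}(\kk)=\frac{t_{\theta\theta}}{4\pi}\,(2\om k-D_\om(\kk))+O(|\kk|^2),
\]
so $\delta=t_{\theta\theta}/2\pi$.
\end{proof}

\subsection{The solution}

The vectors $1,\om,s,\om s$, regarded as functions of $\theta$, diagonalize
${\sf H}=1+\bt/2\pi$. Write the eigenvalues, in this order, as
\[
v_*/K,\qquad v_*K,\qquad v_\sigma/K_\sigma,\qquad v_\sigma K_\sigma .
\]
This defines four series in $\bt$ with constant term $1$, and $K=1-u_2^{(1)}/\pi+O(\bt^2)$. Put
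\[
O_\rho=\sum_\theta(\phi*\rho_\theta)_{\bf0},\qquad O_j=v_*K\sum_\theta\om\,(\phi*\rho_\theta)_{\bf0}.
\]

\begin{theorem}\label{sol}
In the limit $\beta\to\infty$, the following holds at every order in $\bt$.
\begin{enumerate}
\item[(a)] The Schwinger functions are
\begin{equation}\label{schw}
\Big\la\prod_i\psi^{\e_i}_{\xx_i,\theta_i}\Big\ra
=\Big\la\prod_i\psi^{\e_i}_{\xx_i,\theta_i}\Big\ra_{\bt=0}
\exp\sum_{i<k}\e_i\e_k\,\Delta_{\theta_i\theta_k}(\xx_i-\xx_k).
\end{equation}
Here $\Delta(\xx)+E\log(1+|\xx|)$ is bounded, and has a limit as $x_0\to\infty$ with $x$ fixed. The
matrix $1-E$ has eigenvalues $K^{-1},K,K_\sigma^{-1},K_\sigma$ on $1,\om,s,\om s$.
\item[(b)] For $0<|\pp|\le1$, the autocorrelations of $O_\rho$ and $O_j$ have Fourier transforms
\[
\frac{2K}{\pi v_*}\,Y(\pp)\quad\text{and}\quad\frac{2Kv_*}\pi\,Y(\pp),\qquad
Y(\pp)=\frac{v_*^2p^2}{p_0^2+v_*^2p^2}.
\]
\item[(c)] The pair $O_\rho,O_j$ satisfies \eqref{ward}.
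\end{enumerate}
\end{theorem}

\begin{proof}
The addition formula for the sine gives
\begin{equation}\label{key}
P_\om(\xx-\zz)P_\om(\zz-\yy)=P_\om(\xx-\yy)\,[c_\om(\zz-\yy)-c_\om(\zz-\xx)].
\end{equation}
Insert a vertex $\zz$ in all possible positions along a fermion line. By \eqref{key} the sum
telescopes. On a closed line it vanishes, so {\it all loops with three or more vertices cancel}. On
the open lines of species $\theta$ it multiplies the graph by
\[
h_\theta(\zz)=\sum_{i:\theta_i=\theta}\e_i\,c_\om(\zz-\xx_i),\qquad
D_\om(\pp)\hat h_\theta(\pp)=\sum_{i:\theta_i=\theta}\e_i\,e^{i\pp\xx_i}.
\]
The loops with two vertices form geometric series. These give the effective interaction $W$ and the
density correlation $\RR$:
\[
W=\bt\hat\phi\,(1+\hat\Pi\bt\hat\phi)^{-1},\qquad
\RR=\hat\Pi-\hat\Pi W\hat\Pi=(\hat\Pi^{-1}+\bt\hat\phi)^{-1}.
\]
Let $\bo$ denote multiplication by $\om$. For $|\pp|\le2$ we have
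$\RR=\frac p{2\pi}(p{\sf H}-ip_0\bo)^{-1}$. On the span of $1$ and $\om$ this is
\begin{equation}\label{R}
\RR(\pp)=\frac{p}{2\pi(p_0^2+v_*^2p^2)}\begin{pmatrix}v_*Kp&ip_0\\ ip_0&v_*p/K\end{pmatrix},
\end{equation}
and likewise on the span of $s$ and $\om s$. These vectors have squared length $4$, which gives (b).

Pairing the vertices on the open lines by $-W$ multiplies the free Schwinger function by
$e^{-(h,Wh)/2}$. At each order $\hat h$ and $W$ are bounded, and $W$ has compact support, so the
frequency sums tend to integrals. Since $\sum\e_i=0$ for each species, we obtain \eqref{schw} with
\[
\Delta(\xx)=\int\frac{d\pp}{(2\pi)^2}\,(\cos\pp\xx-1)\,D^{-1}WD^{-1}
=\int d\pp\,(\cos\pp\xx-1)\,\frac{\bo(\hat\Pi-\RR)\bo}{p^2}.
\]
At each order, $D^{-1}WD^{-1}$ is even, smooth away from the origin, compactly supported, and
homogeneous of degree $-2$ for $|\pp|\le2$. Such an integral has the logarithmic behavior stated in
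(a), with $E$ given by the angular integral:
\[
E=2\,\bo\int dp_0\,(\hat\Pi-\RR)(1,p_0)\;\bo .
\]
By \eqref{R}, the symmetric integral $2\int dp_0\,\RR(1,p_0)$ equals ${\rm diag}(K,K^{-1})$, and
$\bo$ exchanges the two basis vectors. This gives the eigenvalues in (a).

Finally, an inserted density $\rho_\theta$ multiplies a Schwinger function by $r_\theta$, where
$\hat r=(1-\hat\Pi W)\hat h$. For $|\pp|\le2$ this reads $(p\,\bo{\sf H}-ip_0)\hat r=D\hat h$. Summing
over $\theta$,
\[
-ip_0\sum_\theta\hat r_\theta+p\,v_*K\sum_\theta\om\,\hat r_\theta=\sum_i\e_i\,e^{i\pp\xx_i}.
\]
This is the Fourier transform of \eqref{ward}.
\end{proof}

\section{Vanishing of the beta function and the fixed points}\label{fix}

\subsection{Vanishing of the beta function}

\begin{theorem}\label{beta}
For small $\uu$, the map $T$ has a unique small fixed point $V^*(\uu)\in\BB^e$ with couplings $\uu$,
and it is analytic in $\uu$. Every sufficiently small $V_0\in\BB^e$ has a small trajectory, which
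converges to some $V^*(\uu_\infty)$ with $\uu_\infty=\uu_0+O(\|V_0\|^2)$.
\end{theorem}

\begin{proof}
In the coordinates $(\uu,w)$ we have $dT(0)=1\oplus{\cal A}$, with $\|{\cal A}\|\le1/4$. By the
implicit function theorem, the equation
\[
T(\uu,w^*(\uu))=(\uu+\bb(\uu),\,w^*(\uu))
\]
defines analytic functions $w^*$ and $\bb$, both $O(|\uu|^2)$. Put $y_n=w_n-w^*(\uu_n)$. Then
\begin{equation}\label{flow}
\uu_{n+1}=\uu_n+\bb(\uu_n)+E_1y_n,\qquad y_{n+1}={\cal A}y_n+E_2y_n+E_3\bb(\uu_n),
\end{equation}
where the operators $E_i$ are analytic in $V_n$ and vanish at $0$. If the {\it beta function} $\bb$
vanishes identically, then $y_n$ decays geometrically and the theorem follows.

Suppose instead that $\bb$ has a lowest nonzero homogeneous term $\bb_k$, with $k\ge2$. Run
\eqref{flow} on the formal series $V_0(\bt)$, and denote the order in $\bt$ by a superscript. The
term $E_3\bb$ has order greater than $k$. By induction on the order, $y_n^{(i)}$ decays exponentially
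for $i\le k$, and $V_n^{(i)}$ is bounded in $n$ for $i<k$. At order $k$,
\begin{equation}\label{grow}
V_n^{(k)}=\big(n\,\bb_k(\uu^{(1)}),\,0\big)+O(1).
\end{equation}
We show that this growth contradicts Theorem \ref{sol}.

First we give a meaning to expectations. In the norm $|\uu|+\|w\|$ we have
$\|TV\|\le\|V\|+C\|V\|^2$. So a trajectory stays small for $n$ steps if $\|V\|\le c/n$. By Cauchy's
estimate on this ball, the part of degree $i$ in $V$ of the $n$-th term of \eqref{exp} is
$O(n^i2^{-n})$. Hence \eqref{exp} defines a formal power series $\la O\ra_V$ on $\BB^e$ with bounded
multilinear coefficients, and it satisfies \eqref{slow}. By Lemma \ref{vol}, applied to truncations of
$V_0(\bt)$, the same estimate holds uniformly on the cylinders. So $\la\cdot\ra_{V_0(\bt)}$ is the
series computed in Theorem \ref{sol}.

Choose products $I_i$ of $m_i\in\{2,4\}$ slow fields, with $m_0=2$ and $\la I_0\ra_{V=0}\ne0$. Let
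$\Phi(V)$ be the vector of ratios
\[
\Phi_i(V)=\la I_i\ra_V\big/\la I_0\ra_V^{m_i/2}.
\]
To first order, \eqref{marg} multiplies the two-point function by $1-\delta\om k/D_\om(\kk)$, which
is constant only if $\delta=0$. It adds to the four-point function the tree graph with its quartic
vertex. So finitely many $I_i$ can be chosen for which $d\Phi(0)$ is injective on the $\uu$ directions.

By \eqref{slow}, $\Phi(V_n)$ is the same vector of ratios in the effective model, with each test
function $f$ replaced by $f^{(n)}$. By \eqref{schw}, this replacement only changes $\Delta(\xx)$ into
\[
\Delta(\g^n\xx)=-nE\log\g+O(1+|\log|\xx||).
\]
The first term gives a factor $\g^{nE_{\theta\theta}/2}$ for each field. It does not depend on
$\theta$, and it cancels in the ratios. The powers of the second term are integrable against the free
Schwinger functions and the test functions. So every coefficient of $\Phi(V_n)$ is bounded in $n$.

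But \eqref{grow} gives $\Phi(V_n)^{(k)}=n\,d\Phi(0)\,\bb_k(\uu^{(1)})+O(1)$. Hence
$\bb_k(\uu^{(1)})=0$ for all $\bt$. By Lemma \ref{uv}, $\bb_k=0$, a contradiction.
\end{proof}

\subsection{Exponents and amplitudes}

\begin{theorem}\label{data}
There are analytic functions $K,K_\sigma,v_*$ of $\uu$, equal to $1$ at $\uu=0$, with
$K=1-u_2/\pi+O(|\uu|^2)$, such that at $V^*(\uu)$
\begin{equation}\label{amp}
(Z^*_\rho)^2F_\rho(\kk,\kk')=\frac{2K}{\pi v_*}[Y(\kk)-Y(\kk')],\qquad
(Z^*_j)^2F_j(\kk,\kk')=\frac{2Kv_*}{\pi}[Y(\kk)-Y(\kk')].
\end{equation}
Moreover, let $M$ be a field or a product of two fields of different species, and let $\bar M$ be
obtained by $\e\to-\e$. With $N_\sigma=\sum\e s$ and $Q_\sigma=\sum\e\om s$,
\begin{equation}\label{dim}
X_M+X_{\bar M}=\tfrac14\big(N^2K^{-1}+Q^2K+N_\sigma^2K_\sigma^{-1}+Q_\sigma^2K_\sigma\big).
\end{equation}
If $g=0$, then $V^*(\uu)$ is invariant under the chiral group, and $K_\sigma=1$.
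\end{theorem}

\begin{proof}
Truncate the series of Lemma \ref{uv} at an order $k$. For small complex $\bt$, Theorem \ref{beta}
gives a trajectory converging to $V^*(\uu(\bt))$, and $\bt\mapsto\uu(\bt)$ is analytic and locally
invertible. Lemma \ref{lim} applies with bounds uniform in $\bt$, so its limits hold also for Taylor
coefficients. By Lemma \ref{vol}, the correlations agree up to order $k$ with those of Theorem
\ref{sol}.

In particular, the linear system in the proof of Lemma \ref{lim}(c) holds up to order $k$, and so
does its conclusion. Comparing Lemma \ref{lim}(b) with Theorem \ref{sol}(b) gives \eqref{amp} up to
order $k$, with $K(\bt)$ and $v_*(\bt)$ on the right.

For \eqref{dim}, replace each field in $M$ and $\bar M$ by a slow field with $\hat f({\bf0})=1$.
Conservation of the species makes these observables of types $M$ and $\bar M$. Let $e\in\Z^4$ list
the sums of the $\e$ in $M$ for each species, so that $M$ has degree $(e,e)$. By \eqref{schw}, on the
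time axis $x_0^{(e,(1-E)e)}\Om(\xx)$ converges coefficientwise to a series with nonzero constant term.
On the other hand, Lemma \ref{lim}(a) gives $\Om(0,\g^{m+1})/\Om(0,\g^m)\to\g^{-X_M-X_{\bar M}}$. So
$X_M+X_{\bar M}=(e,(1-E)e)$ up to order $k$, and this is \eqref{dim}.

Now {\it define} $K(\uu)$ and $v_*(\uu)$ by \eqref{amp} at $\kk=(1,0)$, $\kk'=(0,1)$. Define
$K_\sigma(\uu)$ by \eqref{dim} for $M=\Psi^+_{+,+}\Psi^-_{-,+}$, where the right side is $K+K_\sigma$.
These functions are analytic and do not depend on $k$. At $\uu(\bt)$ they agree up to order $k$ with
the series of \S\ref{eff}. So the two sides of \eqref{amp} and of \eqref{dim} are analytic functions
of $\uu$ that agree to every order, and they are equal.

If $g=0$, then \eqref{marg} is invariant under the chiral group. Solving for $w^*$ in the invariant
subspace shows that $V^*$ is invariant too. The chiral group maps the last monomial to
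$\Psi^+_{+,+}\Psi^-_{-,-}$, for which \eqref{dim} gives $K+K_\sigma^{-1}$. Hence $K_\sigma=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The ultraviolet integration}

Let $p_F$ range in a small closed interval around $\bar p_F$, and put $v_F=\sin p_F$. Write $H$ as the
free Hamiltonian with dispersion $\cos p_F-\cos k$, plus the normal ordered interaction, plus
$\nu\sum_x\rho^C_x$, where $\nu=\bar\mu+\lambda v(0)-\cos p_F$. Identify $(x,x_0)$ with
$\xx'=\ell(x,v_Fx_0)\in\X$, and split the free field as
\begin{equation}\label{split}
a^\e_{\xx,s}=\zeta^\e_{\xx,s}+\sqrt\ell\sum_\om e^{i\e\om p_Fx}\,\Psi^\e_{\xx',\om,s},
\end{equation}
where $\psi$ has covariance $\CC_0$. The covariance of $\zeta$ has a smooth symbol and decays rapidly.

Pedra and Salmhofer \cite{PS} proved that the time ordered covariance of free lattice fermions has a
determinant bound independent of $\beta$ and $L$. So the covariance of $\zeta$ has one too. Lemma
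\ref{tree} then applies on $\Z\times\R$, with measures as kernels, and we integrate out $\zeta$ in one
step. This gives $V_0\in\BB_0$, of size $O(\lambda+|\nu|)$, and the observables. Their finite volume
versions are obtained as in Appendix \ref{appB}. The resulting representation of the Gibbs state is
exact: in a finite box, the unnormalized expectations on both sides are analytic for small
$(\lambda,\nu)$ and have the same Dyson series.

All the $V_n$ are invariant under the diagonal $U(2)$, reflection and conjugation. So, up to an
irrelevant potential, $V_n$ is $\nu_n{\cal N}$ plus \eqref{marg} with its last term replaced by $gU$,
where $U=-\sum_i\int\Sigma^i_+\Sigma^i_-$. All the couplings are real. Write $u=(\delta,u_2,u_4)$.
Inserting \eqref{split} in the interaction and using
\[
\sum_{s,s'}\Psi^+_{+,s}\Psi^-_{-,s}\Psi^+_{-,s'}\Psi^-_{+,s'}
=-\tfrac12\Big(\varrho_+\varrho_-+\sum_i\Sigma^i_+\Sigma^i_-\Big),
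\]
we find, up to terms of second order in $(\lambda,\nu)$,
\begin{equation}\label{init}
g_0=\frac{\lambda\hat v(2p_F)}{v_F},\qquad
u_{2,0}=\lambda\,\frac{2\hat v(0)-\hat v(2p_F)}{v_F},\qquad
\nu_0=\frac{\nu}{\ell v_F}+O(\lambda).
\end{equation}
To the same accuracy, the rest of $V_0$ is $O(\lambda)$.

\subsection{The flow of the couplings}

\begin{lemma}\label{lat}
For small $\lambda\ge0$ there is $p_F=\bar p_F+O(\lambda)$ for which the trajectory is small and
converges to $V^*(u_\infty,0)$, with $u_\infty=O(\lambda)$ and $u_{2,\infty}=u_{2,0}+O(\lambda^2)$.
\end{lemma}

\begin{proof}
For $\lambda=0$ take $p_F=\bar p_F$, so that $V_n=0$. Now let $\lambda>0$.

{\it a) An approximate fixed point.} By Theorem \ref{beta}, the vector $\partial_gV^*(u,0)$ is fixed by
$dT(V^*(u,0))$, and this operator commutes with the chiral group. Let $U(u)$ be three times the average
of that vector over the diagonal $SU(2)$. It is also fixed, and its marginal part is $U$. Hence
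$V^a(u,g)=V^*(u,0)+gU(u)$ has couplings $(u,g)$ and satisfies
\begin{equation}\label{app}
TV^a=V^a+g^2{\cal Q}+O\big((|u|+|g|)g^2\big),\qquad{\cal Q}=-\tfrac12S\,\E_\Gamma^T(U;U).
\end{equation}

The quartic part of $\LL{\cal Q}$ is the usual one-loop term \cite{So}. It consists of the graphs in
which two lines $\CC$ join the vertices, minus the same graphs with cutoff $\chi(\g\kk)$. Two lines with
the same $\om$ give zero by angular integration. For opposite $\om$, each contraction produces a
commutator of Pauli matrices, because $\CC$ is odd. Now
\[
\sum_{i,k}[\sigma^{(i)},\sigma^{(k)}]\otimes[\sigma^{(i)},\sigma^{(k)}]
=-8\sum_i\sigma^{(i)}\otimes\sigma^{(i)},\qquad
\int\frac{d\kk}{(2\pi)^2}\,\frac{\chi(\kk)^2-\chi(\g\kk)^2}{|\kk|^2}=\frac{\log\g}{2\pi}.
\]
So the quartic part is $-b_0U$, with $b_0=(2/\pi)\log\g$.

{\it b) Inductive bounds.} Write $V_n=V^a(u_n,g_n)+\nu_n{\cal N}+r_n$, with $r_n$ irrelevant. Put
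\[
\bar g_0=\frac{\lambda\hat v(2\bar p_F)}{\sin\bar p_F}>0,\qquad
\bar g_n=\frac{\bar g_0}{1+b_0\bar g_0n},\qquad\vartheta_n=\bar g_n^2+\lambda2^{-n}.
\]
Then $\vartheta_n/2\le\vartheta_{n+1}\le\vartheta_n$ and $\sum_n\vartheta_n=O(\lambda)$. Let $C_1$ be
large. We claim that if $|\nu_i|\le C_1\vartheta_i$ for all $i\le n$, then
\begin{equation}\label{ind}
\|r_n\|\le C_1\vartheta_n,\qquad|u_n|\le CC_1\lambda,\qquad\bar g_n/2\le g_n\le2\bar g_n .
\end{equation}
For $n=0$ this follows from \eqref{init}, which also gives $p_F=\bar p_F+O(\lambda)$. Assume
\eqref{ind} up to $n$. Expanding around $V^a$ and using \eqref{app},
\[
V_{n+1}=V^a(u_n,g_n)+g_n^2{\cal Q}+\g\nu_n{\cal N}+dT(0)r_n+(dT_n(0)-dT(0))V_n+O(\lambda\vartheta_n).
\]
The term with $dT_n(0)-dT(0)$ is at most $C\ell C_1\lambda\g^{-n}$. It affects the quartic couplings
only through the part of $V_n$ of degree at least $6$. That part is $O(\lambda^2)$, since it is so at
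$n=0$ and $dT_n(0)$ contracts it. Choosing first $\ell$ small, then $C_1$ large, then $\lambda$ small,
we obtain
\begin{gather}
|\nu_{n+1}-\g\nu_n|+|\delta_{n+1}-\delta_n|\le\tfrac14C_1\vartheta_n,\qquad
\|r_{n+1}\|\le\tfrac14\|r_n\|+\tfrac14C_1\vartheta_n,\label{r1}\\
|u_{2,n+1}-u_{2,n}|+|u_{4,n+1}-u_{4,n}|+|g_{n+1}-g_n+b_0g_n^2|=O(\lambda\vartheta_n).\label{r2}
\end{gather}
These give the first two bounds in \eqref{ind} at step $n+1$. By \eqref{r2},
\[
1/g_{i+1}-1/g_i=b_0+O(\lambda)+O\big(2^{-i}(1+\lambda i)^2\big),\qquad i\le n.
\]
Summing over $i$ gives $g_{n+1}=\bar g_{n+1}(1+O(\lambda))$, which proves the claim.

{\it c) Choice of $p_F$.} The couplings at step $n$ are continuous in $(\lambda,p_F)$, being uniformly
convergent series of continuous terms. By \eqref{init}, there is a closed interval of $p_F$ on which
$|\nu_0|\le C_1\vartheta_0$, with the two extreme values taken at its ends. Given such an interval for
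$\nu_n$, \eqref{r1} shows that at its ends $\nu_{n+1}$ has opposite signs and modulus greater than
$C_1\vartheta_{n+1}$. So it contains such an interval for $\nu_{n+1}$.

Take $p_F$ in the intersection of these intervals. Then $g_n$, $\nu_n$ and $r_n$ tend to zero. By
\eqref{r1} and \eqref{r2}, $u_n$ converges, with the stated bounds.
\end{proof}

We define $K=K(u_\infty,0)$ and $v_c=v_F\,v_*(u_\infty,0)$. They are real by the conjugation symmetry.
Theorem \ref{data}, Lemma \ref{lat} and \eqref{init} give \eqref{K}.

\subsection{The scaling relations: proof of \eqref{scal}}

Choose smooth real functions $\hat f_Q$ on the circle, equal to $1$ near $Q\bar p_F$, with
$\hat f_Q(-p)=\hat f_{-Q}(p)$ and $\sum_Q\hat f_Q^2=1$. Here $Q=\pm1$ for the fields and $Q=0,\pm2$ for
the densities. For a lattice operator $O_x$ put $O^{(Q)}=\sum_xf_Q(x)O_x$. The components of the
correlation of $O$ and $O'$ are the correlations of $O^{(Q)}$ and $O'^{(-Q)}$. We also split the Cooper
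densities into their parts with $N=\pm2$.

Convolution with $f_Q$ commutes with the Renormalization Group. It multiplies a kernel of degree at most
$2$ and charge $Q'$ by $\hat f_Q(Q'p_F+O(\ell))=\delta_{QQ'}$. So at every step these kernels have
charge $Q$. Among the local monomials with given $N$ and $Q$, each representation of $SU(2)$ occurs at
most once, provided that for $N=Q=0$ we also fix the parity under reflection. By Schur's lemma, the
operators in the following table have the types shown, where the spin indices are contracted as in the
lattice operator.
\[
\begin{array}{l|c|c|c|c}
\text{operator}&|N|&|Q|&\text{type }M&X_M+X_{\bar M}\\ \hline
a^\e_s&1&1&\Psi^\e_\om&(K+K^{-1}+2)/4\\
\rho^C,\ \rho^{S_i}&0&2&\Psi^+_\om\Psi^-_{-\om}&K+1\\
\rho^{SC},\ \rho^{TC_i}&2&0&\Psi^\e_+\Psi^\e_-&K^{-1}+1\\
\rho^{SC}&2&2&\Psi^\e_\om\Psi^\e_\om&K+K^{-1}
\end{array}
\]
By \eqref{split}, the local parts are nonzero at $\lambda=0$; for the triplets they are proportional to
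$\sin p_F$.

Each $M$ is a combination of monomials that are equivalent under the chiral group. Their eigenvectors
$O^*$ have the same eigenvalue, so $O^*_M$ is the corresponding combination. The last column is
therefore \eqref{dim} with $K_\sigma=1$.

In Lemma \ref{lim}(a) we have $|Z_mZ_m'|=\g^{-m(X_M+X_{\bar M})+o(m)}$. The function $G$ is close to the
free correlation, so it does not vanish on the time axis. For the Cooper densities, the two terms
$N=\pm2$ cannot cancel there, since both have the form $-\la e^{x_0H}Oe^{-x_0H}O^\dagger\ra\le0$. So the
decay powers are those in the table. This proves \eqref{scal}.

We can now prove continuity in $\lambda$. By Lemma \ref{lim}(a) and reflection symmetry,
\[
\cos p_F=\lim_{x_0\to\infty}S_2(1,x_0)/S_2(0,x_0).
\]
The right side depends only on $H$. So for each $\lambda$ exactly one $p_F$ satisfies
$|\nu_n|\le C_1\vartheta_n$ for all $n$. The set of these pairs $(\lambda,p_F)$ is closed, so $p_F$ is
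continuous. Moreover $|u_n-u_\infty|\le C\sum_{i\ge n}\vartheta_i\le C/n$, uniformly in $\lambda$. Hence
$u_\infty$, $K$ and $v_c$ are continuous.

\subsection{Susceptibility and Drude weight: proof of \eqref{den}}

Let $O_\rho$ and $O_j$ be the observables obtained from the $Q=0$ components of $\rho^C/\ell$ and
$J/(\ell v_F)$. By the above argument they have types $\rho$ and $j$.

The field $\zeta$ has no modes with $|\kk|\le1$ around the Fermi points. So by \eqref{split}, a slow
field is exactly a smeared lattice operator. Differentiate the time ordered correlation
$\la\rho^C_\xx\,a^-_\yy a^+_\zz\ra$ in $x_0$, using the first identity in \eqref{WI} and
$[\rho^C_x,a^\pm_{y,s}]=\pm\delta_{xy}a^\pm_{y,s}$. Integrating against the test functions gives
\eqref{ward}. Hence Lemma \ref{lim}(b),(c) and \eqref{amp} apply.

Returning to lattice units multiplies the transforms for $O_\rho$ and $O_j$ by $v_F^{-1}$ and $v_F$
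respectively, and turns $Y$ into $Y_c(\pp)=v_c^2p^2/(p_0^2+v_c^2p^2)$. So, when $\pp$ and $\pp'$ tend to
zero in the same annulus of Lemma \ref{lim}(b),
\begin{align*}
\hat\Om_C(\pp)-\hat\Om_C(\pp')&=\frac{2K}{\pi v_c}\,[Y_c(\pp)-Y_c(\pp')]+o(1),\\
\hat D(\pp)-\hat D(\pp')&=\frac{2Kv_c}{\pi}\,[Y_c(\pp')-Y_c(\pp)]+o(1).
\end{align*}
In the first line take $\pp'=(0,p_0')$, where $Y_c=0$ and, by \eqref{WI}, $\hat\Om_C=0$. In the second
take $\pp'=(p',0)$, where $Y_c=1$ and $\hat D=0$. This gives \eqref{den} with $A,B\to0$. Continuity away
from $\pp=0$ follows from \eqref{four}. Thus $\kappa=2K/(\pi v_c)$ and $D=2Kv_c/\pi$, and Theorem
\ref{main} is proved.\qed

\appendix

\section{Proof of Lemma \ref{tree}}\label{appA}

We use the Brydges--Battle--Federbush formula, see \cite{Le,GMR}. The truncated expectation of $k$
monomials in $\zeta$ is
\begin{equation}\label{BBF}
\sum_{\cal T}\pm\prod_{l\in\cal T}\Gamma(l)\int\mu_{\cal T}(de)\,
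\det\big[(e_{i(f)},e_{i(f')})\,\Gamma(f,f')\big].
\end{equation}
Here $\cal T$ runs over the sets of $k-1$ contractions that join the monomials into a tree, and
$\mu_{\cal T}$ is a probability measure on $k$-tuples of unit vectors. The determinant is indexed by the
fields not used in $\cal T$, and $i(f)$ is the monomial containing $f$.

The weight $(1+{\rm diam})^q$ is at most the product of the weights of the kernels and of the tree
lines. If there are several observables, cut tree lines until each component contains exactly one, and
bound the cut lines in $L^\infty$. Then integrate from the leaves towards the observable, or towards the
fixed point if there is no observable. Each line costs at most $A$.

A field outside the tree is either external, with weight $R/2$, or in the determinant, with weight
$b\le R/4$. For $k\ge2$ there are $(k-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. A kernel of degree
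$m$ offers $m!/(m-d)!$ choices of tree fields. The lemma follows from
\[
\sum_dd\binom md(3R/4)^{m-d}\le(3R/4+2)^m\le R^m .
\]
For $k=1$ only the determinant bound is needed.\qed

\section{Proof of Lemma \ref{vol}}\label{appB}

At step $n$ the time period is $\beta_n=\g^{-n}\beta$, and the covariance $\Gamma^\Lambda$ is the sum of
$\Gamma$ over images. Its Gram constant is a Riemann sum of $C_0\chi/|\kk|$ over momenta with
$|k_0|\ge\pi/\beta_n$, so it is uniformly bounded. When $\beta_n<\pi/2$ no momenta are left, and the
iteration ends. For $L<\infty$ each step is an identity between finite Grassmann integrals. The case
$L=\infty$ is used only order by order, where a step is a rearrangement of convergent graphs.

In \eqref{BBF}, unfold the image sums on the tree lines. The step in $\Lambda$ is then given on planar
kernels by the same formula, with $\Gamma$ on the tree lines and $\Gamma^\Lambda$ in the determinant. With
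two observables, the sum over the images of their relative position remains. So the maps $T_n^\Lambda$,
$A_n^\Lambda$, $B_n^\Lambda$ obey the bounds of Lemmas \ref{tree} and \ref{pc}. Moreover,
\begin{equation}\label{B1}
\|T_n^\Lambda V-T_nV\|\le C\beta_n^{-2}\|V\|_{R,6},\qquad
\|T_n^\Lambda V\|_{R,6}\le\tfrac12\|V\|_{R,6}+C\|V\|.
\end{equation}
For the first bound, configurations of diameter above $\beta_n/2$ gain $\beta_n^{-2}$ from the stronger
weight. On the others the entries of the two determinants differ by $O(\beta_n^{-2})$; interpolate
linearly and apply the determinant bound to the minors. The number of minors is absorbed by taking $R$
large. The same estimate holds for $A_n^\Lambda$ and $B_n^\Lambda$. For the second bound, split the
functional before rescaling. Its local part is bounded by $C\|V\|$, and Lemma \ref{pc} contracts the rest.

Let $\epsilon$ bound the size of $V_0^\Lambda$ and the norms of $V_0,\dots,V_n$. Put
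$d_i=\|V_i^\Lambda-V_i\|$. Suppose that $\|V_i^\Lambda\|_{R,6}\le C_2\epsilon$ for $i\le j<n$. Then
\[
d_{i+1}\le C_0\g\,d_i+CC_2\epsilon\,\beta_i^{-2}.
\]
Since $C_0\g\le\g^2/2$, this gives $d_j\le CC_2\epsilon\,\beta_j^{-2}$. As long as $\beta_j$ exceeds a
suitable constant, we get $d_j\le\epsilon$. The second bound in \eqref{B1} then gives
$\|V^\Lambda_{j+1}\|_{R,6}\le C_2\epsilon$, for $C_2$ large. After that only a bounded number of steps
remains, and each multiplies the norm by at most $C_0\g$.

So the trajectory in $\Lambda$ is uniformly small up to step $n$, and $V_j^\Lambda\to V_j$ for each fixed
$j$. The bounds on the terms of \eqref{exp} and \eqref{cov}, and their convergence, follow.\qed

\end{document}
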